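\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\Pa}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emb}{\Upsilon}
\DeclareMathOperator{\Aut}{Aut}

\title{Thermodynamic rewriting beyond site graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danos, Harmer and Honorato-Zimmer proved that reversible, agent-preserving rules on site graphs can be refined into finitely many rules whose equilibrium is the Boltzmann distribution of given connected energy patterns. We determine how far this extends. Our rules $\G$ act on finite objects of any adhesive category. They may create and delete nodes and carry negative conditions, and the patterns $\Pa$ are arbitrary.

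We show that a finite rule set with constant rates, the transitions of $\G$ and the prescribed detailed balance exists if and only if the energy change of a step is bounded. This amounts to an explicit finite linear system on the costs, and a single refinement $\G_\Pa$ serves for all its solutions. We then show that the boundedness condition disappears if states may carry auxiliary marks: whenever the Boltzmann distribution exists, it is exactly the limit law of the underlying object under a finite rule set with detailed balance. Finally, for site graphs, auxiliary bits bring the number of rules down to a polynomial, whereas without them exponentially many can be necessary.
\end{abstract}

\section{Introduction}

A stochastic graph-rewriting model is a finite list of rules, each with a rate constant. A model in statistical mechanics is an energy function. Danos, Harmer and Honorato-Zimmer \cite{DHH} showed how to compile the second kind of description into the first. From reversible generators $\G$ and energy patterns $\Pa$ with costs $\eps$, they build a finite refinement of $\G$ in which every rule has a definite energy change. With suitable rates, it has detailed balance for the Boltzmann distribution and converges to it \cite[Th.~3.1, 3.2]{DHH}. Such a guarantee is valuable because detailed balance of a given rule set is undecidable in general \cite{DO}.

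Their theorem has three restrictions. States are site graphs, which are rigid and have bounded degree; patterns are connected; and rules preserve agents. They ask whether the construction carries over to more abstract forms of rewriting, and when smaller rule sets can be obtained. Energy-based modelling has been pursued further for site graphs, in Kappa \cite{HZ} and in BioNetGen \cite{SHF}. Stochastic rewriting has also received a general semantics in adhesive and $\mathcal M$-adhesive categories \cite{BDG,BKAM}. We know of no result on the existence of finite thermodynamic rule sets at that level of generality.

In this paper we drop all three restrictions. The theorem of \cite{DHH} then becomes false, and we find the exact hypothesis under which it holds. Either the energy change of a step is bounded, and a finite refinement exists; or it grows at least linearly along some sequence of states, and no finite rule set with the required transitions has the required detailed balance. The dichotomy is akin to the theorem of Nisan and Szegedy that a Boolean function of bounded degree depends on boundedly many variables \cite{NS}. Our proof uses sunflowers \cite{ER}.

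We then remove this last hypothesis by letting states carry marks, which are erased when the system is observed. Auxiliary variables with a prescribed marginal are a classical device \cite{ES}, and we also borrow the factorized Metropolis filter \cite{MKK}. For reaction networks, hidden species are known to realize any distribution with finite support \cite{COAW}, by a network that depends on that distribution. The difficulty here is that one finite rule set has to be exact on states of all sizes.

\paragraph{Outline:}
After a running example, \S\ref{s:rew} sets up rewriting and its stochastic semantics. In \S\ref{s:gen} we construct the refinement and prove the characterization (Th.~\ref{t:main}). In \S\ref{s:marks} we prove the unconditional theorem with marks (Th.~\ref{t:marks}). In \S\ref{s:site} we return to site graphs and bound the number of rules from above and below.

\subsection{Running example: Triangles in a network}

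Take simple graphs, one reversible generator which adds or removes an edge, and the triangle as the only pattern. Adding the edge $uv$ creates one triangle for each common neighbour of $u$ and $v$. Distinguishing cases by the number of common neighbours gives infinitely many rules, and we shall see that no other choice of rules does better. If $4$-cycles are forbidden, two reversible rules suffice, although degrees remain unbounded. With marks, finitely many rules suffice in both cases.

\section{Rewriting}\label{s:rew}

\subsection{Objects and embeddings}

We fix a category and a class of monos, called \emph{embeddings}, which contains the isomorphisms and is closed under composition. Subobjects are taken with respect to embeddings. We assume:
\begin{itemize}
\item[(A1)] Two embeddings with a common domain have a push-out, which consists of embeddings and is also a pull-back.
\item[(A2)] The subobjects of an object form a finite distributive lattice. Inclusions are embeddings, intersections are pull-backs, and unions are push-outs over intersections.
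\item[(A3)] Every object has finitely many automorphisms.
\end{itemize}
Apart from finiteness, these properties hold for the monos of every adhesive category \cite{LS}. They hold for injective maps of finite multigraphs, directed or not, and of finite typed graphs and hypergraphs.

The \emph{elements} of $X$ are its join-irreducible subobjects, and $|X|$ is their number. In a graph they correspond to the nodes and edges. By (A2), a subobject is determined by its set of elements, and unions and intersections are computed on these sets. Writing $\Emb(c,X)$ for the set of embeddings of $c$ in $X$, we get
\begin{equation}\label{e:poly}
|\Emb(c,X)|\le |\Aut c|\,(|X|+1)^{|c|}.
\end{equation}
A union of a copy of $A$ and a copy of $B$ is determined by a subobject of $A$ and an embedding of it in $B$. Hence, up to isomorphism, there are finitely many unions of boundedly many copies of finitely many given objects.

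\subsection{Rules}

A \emph{context} for an object $I$ is an embedding $I\to D$, usually written $D$. Maps between contexts commute with the embeddings of $I$, and $\Aut_I D$ is the automorphism group of the context. A \emph{subcontext} of $D$ is a subobject containing $I$.

A \emph{rule} $g$ is a span of embeddings $L\leftarrow I\to R$ together with a \emph{condition}, that is, an isomorphism-closed class of \emph{permitted} contexts. We write $L[D]$ for the push-out $L+_I D$, and likewise $R[D]$. The steps of $g$ are
\[
L[D]\longrightarrow R[D],\qquad D\text{ permitted}.
\]
This is double push-out rewriting. A \emph{$g$-event} at $X$ is an embedding $m:L\to X$ for which there is a permitted $D\le X$ with $L\cup D=X$ and $L\cap D=I$. By distributivity $D$ is unique. The inverse $g^*$ exchanges $L$ and $R$ and has the same condition. We regard $g$ and $g^*$ as distinct even when they are isomorphic.

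A rule is \emph{hereditary} if subcontexts of permitted contexts are permitted. This covers unconditional rules, \emph{negative conditions} (no context from a given list embeds in $D$), and restriction of the states to any class closed under subobjects, such as simple, planar or bounded-degree graphs.

\subsection{CTMC semantics}

States are isomorphism classes of objects. Given finitely many rules and a positive rate for each event, the transition rate $q(X,Y)$ is the sum of the rates of the events at $X$ with result $Y$. Rates are \emph{constant} if they depend only on the rule. A measure $\nu$ on states has \emph{detailed balance} if $\nu(X)q(X,Y)=\nu(Y)q(Y,X)$ for all $X,Y$.

\begin{lem}\label{l:db}
\textup{(i)} If $D$ is permitted and $X\cong L[D]$, there are $|\Aut X|/|\Aut_I D|$ events of $g$ at $X$ with context isomorphic to $D$.

\textup{(ii)} Take a finite rule set closed under inversion, with rates $k_g(D)$ that depend on the rule and the isomorphism class of the context. If
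\[
\rho(L[D])\,k_g(D)=\rho(R[D])\,k_{g^*}(D)
\]
for all $g$ and permitted $D$, then $\rho(X)/|\Aut X|$ has detailed balance.
\end{lem}

\begin{proof}
The events in (i) are the restrictions to $L$ of the isomorphisms $L[D]\to X$. Two of these have the same restriction iff they differ by an automorphism of $L[D]$ which is the identity on $L$. Such an automorphism preserves $D$, by uniqueness of $D$. By the push-out property, these automorphisms correspond exactly to $\Aut_I D$. This proves (i).

By (i), the events of $g$ with context $D$ contribute $\rho(L[D])k_g(D)/|\Aut_I D|$ to one side of the detailed balance equation. Those of $g^*$ with context $D$ contribute the same amount to the other side.
\end{proof}

\subsection{Traces and rule refinement}\label{s:trace}

For a subcontext $S\le D$, the subobject $L\cup S$ of $L[D]$ is a copy of $L[S]$. The \emph{trace} of an embedding $\gamma:c\to L[D]$ is $I\cup(\gamma(c)\cap D)$. By distributivity, it is the least subcontext $S$ such that $\gamma$ factors through $L[S]$. A trace is a union of $I$ and a subobject of $c$. So a given $c$ has finitely many traces up to isomorphism, as $D$ and $\gamma$ vary.

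For a context $K$, let $g_K$ be the span $L[K]\leftarrow K\to R[K]$. Since $L[K]+_K D=L[D]$, a step of this span is a step $L[D]\to R[D]$ together with an embedding of contexts $K\to D$. Each subcontext of $D$ isomorphic to $K$ is the image of exactly $|\Aut_I K|$ such embeddings.

The next lemma is a form of the familiar fact that products of pattern counts are again pattern counts (cf.\ \cite{BDG,BKAM}).

\begin{lem}\label{l:count}
Fix a rule $g$, objects $c_1,\dots,c_r$, a constant $k>0$ and an isomorphism-invariant property $\Phi$. Give each $g$-event $m$ at $X$ the rate
\[
k\cdot\#\{(\gamma_1,\dots,\gamma_r):\gamma_i\in\Emb(c_i,X),\ \Phi(m,\gamma_1,\dots,\gamma_r)\}.
\]
The same transition rates are obtained from finitely many rules with constant rates.
\end{lem}

\begin{proof}
Call the union of $I$ and the traces of the $\gamma_i$ the \emph{support} of the tuple. Supports fall into finitely many isomorphism classes. For each representative $K$, and each tuple $\beta$ of embeddings $c_i\to L[K]$ with support $K$, take a copy of $g_K$ with rate $k/|\Aut_I K|$. Its condition is that $D$ be permitted for $g$ and that the image of $\beta$ in $L[D]$ satisfy $\Phi$.

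Consider an event $m$ and a tuple satisfying $\Phi$, with support $K'\cong K$. For each of the $|\Aut_I K|$ isomorphisms $K\to K'$, the tuple is the image of exactly one $\beta$. It therefore contributes the total rate $k$.
\end{proof}

Consequently, we may use as a rate any polynomial in such counts with non-negative coefficients.

\section{Rule generation}\label{s:gen}

We fix a finite set $\G$ of \emph{generators}, closed under inversion, and a finite set $\Pa$ of objects, the \emph{energy patterns}. In this section the generators are hereditary. For costs $\eps\in\mathbb R^\Pa$, put
\[
\Pa(X)=\big(|\Emb(c,X)|\big)_{c\in\Pa},\qquad
E(X)=\eps\cdot\Pa(X),\qquad
\mu(X)=\frac{e^{-E(X)}}{|\Aut X|}.
\]
On a fixed set of agents, the number of labelled copies of a site graph $X$ is proportional to $1/|\Aut X|$. Thus $\mu$ is the Boltzmann weight of \cite{DHH}, read up to isomorphism.

\subsection{The balance of a step}

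Let $g\in\G$ and $\Delta_g(D)=\Pa(R[D])-\Pa(L[D])$. Define the \emph{weight} $w_g(S)\in\mathbb Z^\Pa$ of a context $S$ as follows. Its $c$-component is the number of embeddings $c\to R[S]$ with trace $S$, minus the number of embeddings $c\to L[S]$ with trace $S$. Sorting embeddings by their traces gives
\begin{equation}\label{e:sum}
\Delta_g(D)=\sum_{I\le S\le D}w_g(S).
\end{equation}
Let $\T_g=\T_{g^*}$ be a set of representatives for the traces of the patterns on either side of $g$. It is finite, and $w_g$ vanishes on contexts not isomorphic to a member of $\T_g$. Also $w_{g^*}=-w_g$.

\subsection{Replication}

For contexts $K\le S$, let $S_K^n$ be the push-out of $n$ copies of $S$ over $K$, with $S_K^0=K$. The copies, or \emph{petals}, intersect pairwise in $K$. Conversely, suppose $n$ subcontexts of some $D$ intersect pairwise in $K$ and are each isomorphic to $S$ under $K$. Then their union is a copy of $S_K^n$, by (A2) and induction.

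We call $K\le S$ \emph{replicable} for $g$ if $S_K^n$ is permitted for every $n$. Let $U\subseteq\mathbb R^\Pa$ be the space of solutions of the equations
\begin{equation}\label{e:U}
\eps\cdot\Delta_g(S)=\eps\cdot\Delta_g(K),
\end{equation}
where $g\in\G$, $S$ is a subcontext of a member of $\T_g$, and $K\le S$ is replicable. This is a finite system with integer coefficients.

Suppose the condition of $g$ forbids finitely many contexts, each with at most $f$ elements. Then $K\le S$ is replicable iff $S_K^f$ is permitted, since a forbidden subcontext meets at most $f$ petals outside $K$. For graph rules of this kind, $U$ is therefore computable.

\begin{lem}\label{l:growth}
If $\eps\notin U$, there are $a>0$ and $\G$-steps $X_n\to Y_n$ with $|X_n|=O(n)$ and $|E(Y_n)-E(X_n)|\ge an$ for all large $n$.
\end{lem}

\begin{proof}
Take $g$ and $K\le S$ violating (\ref{e:U}), and use the contexts $S_K^n$, which have size $O(n)$. Group the terms of (\ref{e:sum}) by the set $J$ of petals in which the subcontext has an element outside $K$. The subcontexts in a group lie in a copy of $S_K^{|J|}$, so their total weight $b_{|J|}$ depends only on $|J|$. It vanishes when $|J|$ exceeds the size of every member of $\T_g$. Thus
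\[
\eps\cdot\Delta_g(S_K^n)=\sum_j\binom nj\,\eps\cdot b_j
\]
is a polynomial in $n$. Its values at $0$ and $1$ differ, so it is not constant.
\end{proof}

\subsection{Kernels}

Call a context $S$ \emph{active} for $g$ if $\eps\cdot w_g(S)\ne0$ for some $\eps\in U$. The \emph{kernel} $\ker D$ is the union of $I$ and all active subcontexts of $D$. It is the same for $g$ and $g^*$. The next lemma says that it is the least part of $D$ on which the energy change depends.

\begin{lem}\label{l:ker}
For contexts $K\le D$, we have $\ker D\le K$ iff $\eps\cdot\Delta_g(T)=\eps\cdot\Delta_g(T\cap K)$ for all $\eps\in U$ and all subcontexts $T\le D$.
\end{lem}

\begin{proof}
By (\ref{e:sum}), the difference of the two sides is $\sum_{S\le T,\ S\not\le K}\eps\cdot w_g(S)$. If $\ker D\le K$, every term vanishes. Conversely, if the sum vanishes for all $T$, induction on $T$ gives $\eps\cdot w_g(T)=0$ for every $T\not\le K$.
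\end{proof}

\begin{thm}\label{t:fin}
The permitted contexts of $g$ have finitely many kernels up to isomorphism.
\end{thm}

\begin{proof}
Active contexts are copies of members of $\T_g$. It therefore suffices to bound the number of active subcontexts of a permitted context. Suppose this number is unbounded.

The sunflower lemma \cite{ER} states that, for all $s$ and $p$, every large enough family of sets of size at most $s$ contains $p$ sets whose pairwise intersections all coincide. Apply it to sets of elements. For every $p\ge2$, we get a permitted $D$ with distinct active subcontexts $S_1,\dots,S_p$ that intersect pairwise in one subcontext $K$. At most one $S_i$ equals $K$, and we discard it.

Identify $K$ with one of the finitely many subcontexts of members of $\T_g$. Each inclusion $K\to S_i$ is then isomorphic, under $K$, to an embedding of $K$ into a member of $\T_g$. The number of all such embeddings has a bound $B$ independent of $p$. So some $n\ge(p-1)/B$ of the inclusions are isomorphic to the same $K<S$. Their union is a copy of $S_K^n$, which is permitted by heredity.

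As $p$ grows, one pair $K<S$ occurs with arbitrarily large $n$. By heredity it is replicable, and $S$ is an active member of $\T_g$.

Let $T$ be a subcontext of $S$. The copies of $T$ in the petals of $S_K^n$ intersect pairwise in $T\cap K$. Hence $T\cap K\le T$ is replicable too, and (\ref{e:U}) gives $\eps\cdot\Delta_g(T)=\eps\cdot\Delta_g(T\cap K)$ for all $\eps\in U$. By Lemma~\ref{l:ker}, $\ker S\le K$. But $S$ is active, so $\ker S=S$, a contradiction.
\end{proof}

We define $\G_\Pa$ to contain, for each $g\in\G$ and each representative kernel $K$, the span $g_K$ with the condition
\[
D\text{ is permitted for }g,\text{ and every active subcontext of }D\text{ lies in }K.
\]
The second clause is a finite negative condition: it forbids the unions of $K$ with an active context not contained in $K$. The set $\G_\Pa$ is finite, hereditary, closed under inversion, and independent of $\eps$.

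It also \emph{refines} $\G$. A $g$-event with context $D$ extends to an event of exactly one rule $g_K$, namely the one with $K\cong\ker D$. The extension is unique up to $\Aut_I K$ and has the same result, and all events of $\G_\Pa$ arise in this way.

\subsection{Rates}

We come to the characterization.

\begin{thm}\label{t:main}
Let $\G$ be a finite set of hereditary rules closed under inversion, and $\Pa$ any finite set of patterns. For $\eps\in\mathbb R^\Pa$, the following are equivalent.
\begin{itemize}
\item[(i)] $\eps$ solves the linear system \textup{(\ref{e:U})}.
\item[(ii)] Each rule of $\G_\Pa$ changes the energy by a fixed amount.
\item[(iii)] $\G_\Pa$ has constant rates for which $\mu$ has detailed balance.
\item[(iv)] Some finite rule set, with arbitrary conditions and constant rates, offers every transition of $\G$ and gives $\mu$ detailed balance.
\item[(v)] The energy change of a $\G$-step is bounded.
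\item[(vi)] The energy change of a $\G$-step from a state of size at most $n$ is $o(n)$, uniformly.
\end{itemize}
In that case, on every finite component, the chain in \textup{(iii)} converges to the normalization of $\mu$.
\end{thm}

\begin{proof}
\emph{(i) implies (ii):} By Lemma~\ref{l:ker} with $T=D$, every event of $g_K$ changes the energy by $\eps\cdot\Delta_g(K)$.

\emph{(ii) implies (iii):} Choose any positive rates such that $\log k(g^*_K)-\log k(g_K)$ is the energy change of $g_K$. Apply Lemma~\ref{l:db} with $\rho=e^{-E}$.

\emph{(iii) implies (iv):} The set $\G_\Pa$ refines $\G$.

\emph{(iv) implies (vi):} Take a $\G$-step $X\to Y$ with $|X|\le n$ and $X\not\cong Y$. Then $|Y|\le n+O(1)$. Detailed balance for the given rule set reads
\[
e^{E(Y)-E(X)}=\frac{q(Y,X)}{q(X,Y)}\cdot\frac{|\Aut X|}{|\Aut Y|}.
\]
Both transition rates are positive. So they are at least the smallest rate constant, and by (\ref{e:poly}) they are at most polynomial in $n$. By Lemma~\ref{l:db}(i), applied to the $\G$-step and its inverse, the last factor is a ratio of two positive numbers of events. These are also at most polynomial in $n$. Hence $|E(Y)-E(X)|=O(\log n)$.

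\emph{(vi) implies (i):} This is Lemma~\ref{l:growth}.

Finally, (ii) implies (v) because $\G_\Pa$ is finite, and (v) implies (vi). A finite irreducible CTMC converges to its invariant distribution.
\end{proof}

Heredity cannot be omitted. Consider finite sets of tokens of types $0,1,A,B$. Permit the rule $0\rightleftharpoons1$ only in contexts made of $a$ tokens $A$ and $2^a$ tokens $B$, for some $a$. Give the pattern $\{1,A\}$ the cost $-\log2$. The energy change $-a\log 2$ is unbounded. Yet (iv) holds by Lemma~\ref{l:count}, with the number of $B$s as forward rate and $1$ as backward rate.

\subsection{Triangles and site graphs}

In the running example, $I$ consists of two nodes $u,v$. The only context with non-zero weight is the path $S$ of length two from $u$ to $v$. Among simple graphs $I\le S$ is replicable, so $U=\{0\}$, and (iv) fails for every non-zero cost. If $4$-cycles are forbidden, $u$ and $v$ have at most one common neighbour. Then $U=\mathbb R$, and the kernels are $I$ and $S$.

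To recover the setting of \cite{DHH}, represent a mixture by a typed graph with one node per agent and one edge per bond, the ends of an edge being labelled by sites. The requirement that no site be used twice is hereditary. Binding types split into finitely many cases, according to the owner of the partner site. Free sites in a rule become negative conditions. A free site in a pattern is eliminated by subtracting the cases where it is bound, which keeps patterns connected.

Site graphs are \emph{rigid}: an embedding of a connected pattern is determined by the image of any one agent. An occurrence created or destroyed by a step contains an agent of the rule, so there are boundedly many of them. Thus (v) holds for all costs. We obtain the existence theorem of \cite{DHH}, with refinements expressed by negative conditions, and the same argument covers rules that create and delete agents.

The squared triangle count of \cite[\S3.8]{DHH} is also a pattern energy in our sense, with a disconnected pattern. It violates (v). The state-dependent rates used there are thus unavoidable on the original state space.

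\section{Rules with marks}\label{s:marks}

We now enlarge the state space. In this section $\eps$ is arbitrary, and the generators need not be hereditary. The idea is to pay a large energy change in many small instalments. These must be arranged so that the intermediate states do not distort the equilibrium.

\subsection{Marked states}

Fix finitely many mark types, each with an object as its \emph{shape}. A \emph{marked object} is an object $X$ with a finite set $M$ of typed marks, each attached by an arrow from its shape to $X$. For graphs, one can think of marks as labelled hyperedges. Arrows preserve types and attachments. Embeddings are embeddings on objects and injective on marks.

The push-outs and pull-backs in (A1) and (A2) are computed componentwise, and the subobjects of $(X,M)$ form a sublattice of $\mathrm{Sub}(X)\times2^M$. So marked objects satisfy (A1)--(A3), and \S\ref{s:rew} applies to them.

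Enlarge $\Pa$, with cost $0$, so that it contains the left-hand sides of all generators, and form the sets $\T_g$. We use a \emph{flag} of shape $L$ for each $g$. We also use a \emph{tick} of shape $S$ for each $S\in\T_g$, shared between $g$ and $g^*$.

A \emph{proposal} at $X$ is a pair $p=(g,m)$ with $g\in\G$ and $m\in\Emb(L,X)$. It need not be an event. Let $N(X)$ be the number of proposals. A \emph{test} of $p$ is an embedding $t:L[S]\to X$ extending $m$, with $S\in\T_g$. Let $\Omega_p$ be the set of tests, and put
\[
v_g(t)=\frac{\eps\cdot w_g(S)}{|\Aut_I S|},\qquad
u_g(t)=\frac1{1+e^{v_g(t)}}\in(0,1).
\]
Suppose $p$ is an event $X\to Y$ with context $D$. Its tests then correspond, by restriction to $S$, to the embeddings of contexts $S\to D$. So $p$ and its inverse have the same tests. By (\ref{e:sum}), $\sum_t v_g(t)=E(Y)-E(X)$. Since $u_g/u_{g^*}=e^{-v_g}$, it follows that
\begin{equation}\label{e:filter}
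e^{-E(X)}\prod_{t\in\Omega_p}u_g(t)=e^{-E(Y)}\prod_{t\in\Omega_p}u_{g^*}(t).
\end{equation}
This is the identity behind the factorized filter of \cite{MKK}.

The \emph{marked states} above $X$ are $X$ itself and the triples $(X,p,T)$, with $p$ a proposal and $T\subseteq\Omega_p$. The triple carries one flag attached by $m$, and one tick attached by $t|_S$ for each $t\in T$. Write $n=|\Omega_p|$, $j=|T|$, $u=u_g$, and set
\[
h(T)=1+\sum_{t\in\Omega_p\setminus T}(1-u(t)),\qquad
W_p(T)=h(T)\,\frac{j!\,(n-j)!}{(n+1)!}\prod_{t\in T}u(t).
\]

\begin{lem}\label{l:one}
$\sum_{T\subseteq\Omega_p}W_p(T)=1$.
\end{lem}

\begin{proof}
Add a test $\bot$ with $u(\bot)=0$. Run the $n+1$ tests in uniformly random order, each passing independently with probability $u(t)$. For $s\notin T$, the probability that $s$ is the first to fail, and that exactly the tests in $T$ precede it, is
\[
\frac{j!\,(n-j)!}{(n+1)!}\,(1-u(s))\prod_{t\in T}u(t).
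\]
Summing over $s$ gives $W_p(T)$. Some test always fails, so the total is $1$.
\end{proof}

\subsection{The rules}

We use the following moves, where $t\in\Omega_p\setminus T$ and $j=|T|$.
\[
\begin{array}{lll}
\text{open} & X\to(X,p,\emptyset) & \text{at rate } h(\emptyset)\\[2pt]
\text{close} & (X,p,\emptyset)\to X & \text{at rate } (n+1)\,N(X)\\[2pt]
\text{tick} & (X,p,T)\to(X,p,T\cup\{t\}) & \text{at rate } u(t)\,(j+1)\,h(T\cup\{t\})\\[2pt]
\text{untick} & (X,p,T\cup\{t\})\to(X,p,T) & \text{at rate } (n-j)\,h(T)\\[2pt]
\text{fire} & (X,p,\Omega_p)\to(Y,p^*,\Omega_p) & \text{at rate } N(X)
\end{array}
\]
The last move requires $p$ to be an event $X\to Y$, and $p^*$ is its inverse.

On marked states, these are the steps of finitely many rules, closed under inversion:
\begin{itemize}
\item Opening adds a flag to $L$, provided the context has no marks. Closing is its inverse.
\item Ticking adds a tick to $L[S]$ with its flag, provided the context lacks that tick. Unticking is its inverse.
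\item Firing is the span of $g$, with the flag of $g$ added on $L$ and that of $g^*$ on $R$. It requires that $D$ be permitted for $g$, and that every embedding of contexts $S\to D$ with $S\in\T_g$ be ticked.
\end{itemize}

Each rate is a polynomial with non-negative coefficients in the following counts, taken in the source state: the proposals, the ticked tests, and the unticked tests of each shape other than the one being acted on. For unticking, note that $n-j$ is one more than the number of unticked tests, and that $h(T)=1-u(t)+h(T\cup\{t\})$.

Lemma~\ref{l:count} therefore gives a finite set $\widehat\G$ of rules with \emph{constant} rates and the same transition rates. Besides the conditions of $\G$, it uses only finite nested application conditions in the sense of \cite{HP}.

\begin{thm}\label{t:marks}
Let $\G$ be any finite rule set closed under inversion, $\Pa$ any finite set of patterns, and $\eps$ any costs.
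\begin{itemize}
\item[(i)] Each step of $\widehat\G$ either changes only marks or performs a $\G$-step on the underlying object. From any marked state above $X$, each $\G$-step at $X$ can be performed after steps that change only marks.
\item[(ii)] $\widehat\G$ has detailed balance for a measure $\widehat\mu$ whose image under erasure of marks is proportional to $\mu$ on each component.
\item[(iii)] Suppose the $\G$-component of $X$, finite or not, has finite partition function $Z=\sum_Y\mu(Y)$. Then the chain of $\widehat\G$ started at $X$ does not explode, and the law of its underlying object converges to $\mu/Z$.
\end{itemize}
\end{thm}

\begin{proof}
A state with $N(X)=0$ is isolated in both systems, so we assume $N>0$ throughout.

\emph{Transitions:} All the listed rates are positive. From any marked state one can untick everything, close, open the desired event, tick all its tests and fire. This proves (i). It also shows that the component of $X$ in $\widehat\G$ consists of all marked states above its $\G$-component.

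\emph{Detailed balance:} Put
\[
\rho(X)=e^{-E(X)},\qquad \rho(X,p,T)=e^{-E(X)}\,\frac{W_p(T)}{N(X)}.
\]
We check the hypothesis of Lemma~\ref{l:db}(ii). For opening and closing, it follows from $W_p(\emptyset)=h(\emptyset)/(n+1)$. For ticking and unticking, $W_p$ times the rate equals
\[
h(T)\,h(T\cup\{t\})\,\frac{(j+1)!\,(n-j)!}{(n+1)!}\prod_{s\in T\cup\{t\}}u(s)
\]
in both directions. For firing, $\rho$ times the rate is $e^{-E(X)}\prod_t u_g(t)/(n+1)$, which is symmetric by (\ref{e:filter}). So $\widehat\mu=\rho/|\Aut|$ has detailed balance.

\emph{Marginal:} The group $\Aut X$ acts on the pairs $(p,T)$. Its orbits are the isomorphism classes of flagged states above $X$, and its stabilizers are their automorphism groups. By Lemma~\ref{l:one}, the total mass above $X$ is
\[
\frac1{|\Aut X|}\Big(\rho(X)+\sum_{p,T}\rho(X,p,T)\Big)
=\mu(X)\Big(1+\sum_p\frac1{N(X)}\Big)=2\mu(X).
\]
This proves (ii).

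\emph{Convergence:} Let $p$ be an event at $Y$. Every proposal at $Y$ has a trace in the context of $p$. As left-hand sides are patterns, that trace is the image of a test of $p$. The number of proposals with a given trace is at most a constant $A$ that depends only on $\G$. Hence $N(Y)\le A|\Omega_p|$. The total $\widehat\mu$-flux of the firing moves out of the states above $Y$ is therefore
\[
\mu(Y)\sum_{p\text{ an event}}W_p(\Omega_p)
\le\mu(Y)\sum_{p\text{ an event}}\frac1{|\Omega_p|+1}\le A\,\mu(Y).
\]

The jump chain is the random walk on the network with conductances $\widehat\mu(a)q(a,b)$. Let $B$ be a finite subset of the $\G$-component containing $X$. The marked states above $B$ form a finite set, and only firing moves cross its boundary. The conductance of this boundary is at most $A\sum_{Y\notin B}\mu(Y)$, which tends to $0$ as $B$ exhausts the component.

The effective conductance from $X$ to infinity is at most that of any such boundary. So it is zero, and the walk is recurrent \cite[Ch.~2]{LP}. A CTMC with a recurrent jump chain does not explode, and an irreducible non-explosive CTMC with an invariant probability converges to it \cite[\S\S2.7, 3.5, 3.6]{Norris}. Here that probability is $\widehat\mu/2Z$.
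\end{proof}

The hypothesis $Z<\infty$ only says that the Boltzmann distribution exists. It is automatic on finite components. In particular, one finite rule set samples the running example exactly, on simple graphs with any number of nodes.

\section{Small rule sets for site graphs}\label{s:site}

For site graphs, auxiliary state can be kept local, and it makes the rule set much smaller. In this section we use the formalism of \cite{DHH}. Agents are labelled and preserved, and patterns are connected. Rules and patterns may test for free sites and for binding types (dangling sites), and there are no other conditions. We assume that generators do not modify dangling sites. Let $s$ be the number of sites of the contact graph, and $\|c\|$ the number of agents and sites of $c$.

\subsection{Making costs negative}

\begin{lem}\label{l:neg}
Let $c$ be a connected pattern with a root agent of type $A$. There are $O(s\|c\|^2)$ connected patterns $c'$, each of size $O(\|c\|)$, such that in every mixture $x$ the number of agents of type $A$ is $|\Emb(c,x)|+\sum_{c'}|\Emb(c',x)|$.
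\end{lem}

\begin{proof}
List the non-dangling sites of $c$ so that each belongs to the root or to an agent reached through an earlier site. Let $c_0$ be the root alone, and let $c_i$ be the part of $c$ revealed by the first $i$ sites. By rigidity, the embeddings of a rooted connected pattern correspond to the agents at which it embeds.

At an agent of type $A$ where $c$ does not embed, take the least $i$ for which $c_i$ does not embed. The image of the $i$th site is either free, or bound to a site of some type. In the second case the partner belongs to a particular agent of $c_{i-1}$ or to a further agent. This gives $O(s\|c\|)$ exclusive alternatives.

Each alternative consistent with $c_{i-1}$ defines a rooted connected pattern, and determines whether $c_i$ embeds. Take as the $c'$ those for which it does not, over all $i$. At each agent of type $A$, exactly one of $c$ and the $c'$ embeds.
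\end{proof}

Agent numbers are conserved. So a pattern with cost $\eps_c>0$ can be replaced by its patterns $c'$, each with cost $-\eps_c$, and this changes $E$ by a constant on each component. We also discard patterns with cost $0$ or with no sites. Let $\Pa'$ be the resulting list and $\eps'<0$ its costs.

\subsection{Clamps}

We now express the Edwards--Sokal representation \cite{ES} by site-graph rules.

\begin{thm}\label{t:small}
After adding Boolean states to the agents, there is a set of
\[
|\G|+O\Big(s\sum_{c\in\Pa}\|c\|^2\Big)
\]
site-graph rules, of polynomial size and with constant rates, with the following properties when started with all the new states off. It satisfies Th.~\ref{t:marks}\textup{(i)}, it has detailed balance, and the law of the underlying mixture converges to the Boltzmann distribution on its $\G$-component. If no cost is positive, $|\G|+2|\Pa|$ rules suffice.
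\end{thm}

\begin{proof}
For each $c\in\Pa'$ and each non-dangling site $z$ of $c$, add a bit $(c,z)$ to the agents that have a site of the type of $z$. To \emph{clamp} an occurrence $\gamma$ of $c$ is to switch on, for all such $z$, the bit $(c,z)$ of the owner of $\gamma(z)$. By rigidity, distinct occurrences use disjoint sets of bits. So the bits faithfully record a set $Q$ of clamped occurrences.

For each $c\in\Pa'$, one rule clamps an occurrence at rate $e^{-\eps'_c}-1>0$, and its inverse releases it at rate $1$. Each generator is kept, at rate $1$, with an extra test. For each site that it modifies, the bits $(c,z)$ with $z$ of the same type must be off at the owner of that site.

A generator therefore changes no non-dangling site of a clamped occurrence, and all clamped occurrences survive. Its inverse modifies the same sites, so it is enabled afterwards. Hence
\[
\rho(x,Q)=\prod_{(c,\gamma)\in Q}\big(e^{-\eps'_c}-1\big)
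\]
has detailed balance, event by event. Summing over all sets $Q$ of occurrences gives $e^{-\eps'\cdot\Pa'(x)}$, which is proportional to $e^{-E(x)}$ on each component.

Clamps can be set and released freely, and with none set every $\G$-step is enabled. So the component of the initial state consists of all $(x,Q)$ with $x$ in its $\G$-component. It is finite, and convergence follows. There are $|\G|+2|\Pa'|$ rules.
\end{proof}

\subsection{A lower bound without auxiliary state}

A refinement into balanced rules can be exponentially large, and the exact reaction networks for Boltzmann machines in \cite{CBM} show a similar growth. One might hope to avoid this with overlapping rules, whose rates add up, or with richer conditions. Neither is enough.

\begin{thm}\label{t:lower}
For each $n$ there are one reversible site-graph generator and $n$ connected patterns, all of bounded size and with negative costs, with the following property. Every finite rule set on the original mixtures, with arbitrary conditions and constant rates, that offers the steps of the generator and has detailed balance for $e^{-E}$, has at least $2^{n/2}$ rules.
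\end{thm}

\begin{proof}
Take one agent type with sites $a_i,b_i$ for $0\le i\le n$, where $a_i$ can bind only $b_i$. A one-agent mixture is a vector $(x_0,x)\in\{0,1\}\times\{0,1\}^n$ recording which bonds are present. The generator toggles bond $0$ within an agent. For $1\le i\le n$, the $i$th pattern is an agent with bonds $0$ and $i$. Choose the numbers $\lambda_i=e^{-\eps_i}>1$ algebraically independent over $\mathbb Q$.

Suppose there are $d$ rules, and let $V$ be the $\mathbb Q$-span of their rate constants. For each $x$, the two transition rates between $(0,x)$ and $(1,x)$ are non-zero members of $V$. By detailed balance, their ratio is $\lambda^x=\prod_i\lambda_i^{x_i}$.

Choose a basis of the $\mathbb Q(\lambda)$-span of $V$, scaled so that all rate constants have polynomial coordinates. This identifies $V$ with a $\mathbb Q$-subspace of $\mathbb Q[\lambda]^r$ of dimension at most $d$. Order the monomials of $\mathbb Q[\lambda]^r$ by coordinate, and then lexicographically by exponent.

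Vectors with distinct leading monomials are linearly independent. So the non-zero members of $V$ have at most $d$ leading exponents. Multiplication by $\lambda^x$ adds $x$ to the leading exponent. Each of the $2^n$ vectors $x$ is thus a difference of two of these exponents, and $d^2\ge2^n$.
\end{proof}

For the same models, Th.~\ref{t:small} uses $2n+2$ rules.

\section{Conclusion}

For hereditary generators, a pattern energy has a finite thermodynamic rule set on the original states exactly when single steps change it by a bounded amount. Rigidity and connectedness, as used in \cite{DHH}, are one way to ensure this. With marks, no hypothesis is needed beyond the existence of the Boltzmann distribution. For site graphs, auxiliary bits also give an exponential saving in the number of rules.

The constructions of \S\ref{s:marks} and \S\ref{s:site} preserve the possible transitions and the equilibrium, but they do not reproduce a prescribed kinetics, and we claim no bound on their mixing times. That of \S\ref{s:marks} handles one proposal at a time. It would be interesting to know whether independent events can be allowed to proceed concurrently in general, as they do with clamps.

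\end{document}
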